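\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dto}{\xrightarrow{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title[Scaling limits and negative association for ARW]{All scaling limits and negative association for activated random walk on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

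\begin{document}

\begin{abstract}
Let $S_n$ be the stationary number of sleeping particles for driven-dissipative activated random walk on $n$ sites of a complete graph, where each jump ends in a sink with probability $q_n$. We find the limit laws of $S_n$ for every sequence $q_n$. The limit is Gumbel if and only if $q_n\ll n^{-1/2}$ and $q_n=e^{-o(n)}$, and it is Gaussian if and only if $q_n\gg n^{-1/2}$. Between these regimes it is the supremum of an Ornstein--Uhlenbeck process minus a linear function, and for exponentially weak sinks it is discrete. We also obtain local limit theorems and convergence of all moments. These come from an exact inequality: the law of $S_n$ is ultra-log-concave for all values of the parameters. In particular, the stationary configuration is always negatively associated.
\end{abstract}

\maketitle

\section{Introduction}

Activated random walk (ARW) is a particle system that is expected to display self-organized criticality \cite{Rolla, LS}. Each particle is either active or asleep. An active particle jumps at rate $1$ and, when alone at its site, falls asleep at rate $\lambda$. A sleeping particle wakes when another particle lands on it. We write $p:=\lambda/(1+\lambda)$ and $\bar p:=1-p$.

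Our graph $\bar K_{n+1}$ consists of the sites $[n]=\{1,\dots,n\}$ and a sink. A jump ends in the sink, where the particle is lost, with probability $q_n\in(0,1]$. Otherwise it ends at a uniform site of $[n]$, possibly the one it left. The \emph{driven-dissipative} chain repeatedly adds an active particle at a uniform site and waits until all particles are asleep or lost. By work of Levine and Liang \cite{LL}, it has a unique stationary law. Let $I_1,\dots,I_n$ be the occupation indicators under this law, and let $S_n:=I_1+\dots+I_n$.

Set $a_n:=\sqrt{np\bar p}$. For simple random walk on the loopless complete graph, J\'arai, M\"onch, and Taggi \cite{JMT} showed that the stationary particle count is $pn+(1+o(1))a_n\sqrt{\log n}$ with high probability. Junge, Kaufman, and Meisel \cite[Theorem 3]{JKM} then found the fluctuations on $\bar K_{n+1}$. With $p$ fixed, $r_n:=1/q_n$, and $f_n:=\sqrt{2\log(r_n/\sqrt n)}$, they proved that
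\begin{equation}\label{eq:JKM}
\frac{S_n-pn-a_nf_n}{a_n/f_n}-\log\sqrt{\frac{p\bar p}{2\pi}}\dto G
\qquad\text{if}\quad n^{1/2+\epsilon}\ll r_n=e^{o(n^{1/3})},
\end{equation}
where $\P(G\le x)=\exp(-e^{-x})$. They also showed that the variance converges, and deduced that $\cov(I_1,I_2)<0$ for large $n$ in this range. They left open what happens on either side of the range. We treat all sink strengths, and we prove negative dependence without taking a limit.

\subsection{Results}

We begin with a statement about finite $n$. A random vector is \emph{negatively associated} if any two increasing functions of disjoint sets of its coordinates have nonpositive covariance.

\begin{theorem}\label{thm:ulc}
For all $n\ge2$ and $p,q_n\in(0,1)$, the sequence $\P(S_n=m)/\binom nm$, $0\le m\le n$, is positive and strictly log-concave. Consequently $(I_1,\dots,I_n)$ is negatively associated and $\cov(I_1,I_2)<0$.
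\end{theorem}

In our main result $p$ may depend on $n$, provided that $a_n\to\infty$. We measure the strength of the sink by
\[
\theta=\theta_n:=\frac{nq_n}{1-q_n}\in(0,\infty],\qquad c_n:=\frac{\theta_n}{a_n}.
\]
Let $\mu(k):=\binom nkp^k\bar p^{\,n-k}$ and $J_k:=p(n-k)\mu(k)$, both zero for $k\notin[0,n]$. For weak sinks, the centering and the inverse scale are
\[
m_n:=\min\{k\ge pn\colon J_k\le\theta_n\},\qquad
\tau_n:=\log\frac{\bar p\,m_n}{p(n-m_n)}\in[0,\infty].
\]
Finally, let $X$ be the stationary Ornstein--Uhlenbeck process, that is, the continuous centered Gaussian process with covariance $e^{-|t-s|}$. For $c>0$ put
\[
\xi_c:=\sup_{t\ge0}\,\bigl(X(t)-ct\bigr).
\]

\begin{theorem}\label{thm:main}
Suppose that $a_n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $c_n\to\infty$, then $(S_n-pn)/a_n\dto\mathcal N(0,1)$.
\item If $c_n\to c\in(0,\infty)$, then $(S_n-pn)/a_n\dto\xi_c$.
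\item If $c_n\to0$, then $\tau_n\to0$ if and only if $\log(1/c_n)=o(a_n^2)$. In that case
\[
\tau_n\sim\frac{\sqrt{2\log(1/c_n)}}{a_n}\qquad\text{and}\qquad\tau_n(S_n-m_n)\dto G.
\]
\item If $c_n\to0$, $\tau_n\to\tau\in(0,\infty)$, and $J_{m_n}/\theta_n\to\chi$, then $\chi\in[e^{-\tau},1]$ and
\[
\P(S_n-m_n\le k)\to\prod_{i>k}\frac1{1+\chi(e^\tau-1)e^{-\tau i}}\qquad\text{for all }k\in\Z.
\]
\item If $c_n\to0$ and $\tau_n\to\infty$, then $S_n$ lies w.h.p.\ in a deterministic pair of consecutive integers that contains $m_n$, and $\var(S_n)=O(1)$.
\end{enumerate}
In (a)--(d), all moments of the normalized variable converge to those of the limit. In (a)--(c), the limit has a continuous log-concave density $f$ and, writing the normalized variable as $(S_n-t_n)/s_n$,
\[
\sup_{k\in\Z}\Bigl|s_n\P(S_n=k)-f\Bigl(\frac{k-t_n}{s_n}\Bigr)\Bigr|\to0.
\]
\end{theorem}

Every sequence of parameters with $a_n\to\infty$ has a subsequence in one of the five cases, so the list is complete. For a fixed sleep rate it yields exact thresholds.

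\begin{corollary}\label{cor:iff}
Fix $p\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item Some affine rescaling of $S_n$ converges to $G$ if and only if $q_n\sqrt n\to0$ and $q_n=e^{-o(n)}$. In that case $\var(S_n)\sim\frac{\pi^2}{12}\,p\bar p\,n/\log(r_n/\sqrt n)$.
\item Some affine rescaling of $S_n$ converges to $\mathcal N(0,1)$ if and only if $q_n\sqrt n\to\infty$.
\item $\var(S_n)=o(n)$ if and only if $q_n\sqrt n\to0$.
\end{enumerate}
\end{corollary}

These results carry over to the \emph{stochastic sandpile}. In that model, a site holding at least two particles topples by making two of them jump independently. The driven-dissipative chain is defined as before and lives on $\{0,1\}^{[n]}$.

\begin{theorem}\label{thm:ssm}
The stochastic sandpile on $\bar K_{n+1}$ with sink probability $q\in(0,1)$ has the same stationary law as ARW with $p=1/2$ and sink probability $q/(2-q)$. In particular, Theorem~\ref{thm:ulc} and Corollary~\ref{cor:iff} hold for it.
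\end{theorem}

\subsection{Discussion}

Sublinear variance of the particle count is called \emph{hyperuniformity}. Levine and Silvestri \cite{LS} predicted hyperuniformity and negative correlations for ARW on boxes of $\Z^d$. On an interval, regularity of the stationary density is now known down to logarithmic scales \cite{JJM}, but that work does not reach hyperuniformity. On the complete graph the two predictions turn out to have different ranges. Correlations are strictly negative for every $q_n<1$, while hyperuniformity holds exactly when $q_n\ll n^{-1/2}$.

A common route to negative association is to show that a generating polynomial has only real zeros. That route is closed here. If $\E z^{S_n}$ were real-rooted, then $S_n$ would be a sum of independent Bernoulli variables, and it would be asymptotically Gaussian whenever its variance diverges. Theorem~\ref{thm:main}(c) rules this out.

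\subsection{Proof Overviews}\label{sec:overview}

Take $n$ independent coordinates, each replaced at rate $1$ by a fresh Bernoulli($p$) variable, and let $Y(t)$ be their sum. This is the biased Ehrenfest urn \cite{KM}, called the binomial update process in \cite{JKM}. Unless stated otherwise $Y(0)\sim\mu$, so $Y$ is stationary and reversible. Let $Z$ be an independent Poisson process of rate $\theta$. The only fact about ARW that we need, besides symmetry, is \cite[Proposition 5 and Section 6.2]{JKM}: for $q_n<1$,
\begin{equation}\label{eq:stop}
S_n\overset d=n-Z(\mathfrak t),\qquad\text{where }\mathfrak t:=\min\{t\ge0\colon Y(t)+Z(t)=n\}.
\end{equation}
It is proved there by routing all jumps through an auxiliary ``purgatory'' vertex. For $q_n=1$ one simply has $S_n\sim\mu$. Reversing time, as in Loynes' formula for queues \cite{Loynes}, turns \eqref{eq:stop} into a maximum.

\begin{proposition}\label{prop:max}
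If $q_n<1$, then $S_n\overset d=\max_{t\ge0}\bigl(Y(t)-Z(t)\bigr)$.
\end{proposition}

This reduces Theorem~\ref{thm:ulc} to log-concavity in $m$ of the probability that $Y$, started from $m$, never exceeds $m+Z$. We prove the stronger statement that certain $3\times3$ matrices of such probabilities have only one positive eigenvalue. This holds for small $p$ by expansion, and a maximum principle shows that it cannot be lost as $p$ grows. Encoding log-concavity by matrices of this kind is the idea behind Lorentzian polynomials \cite{BH} and the combinatorial atlas \cite{CP}. Ruling out a null vector along a deformation goes back to Hilbert's and Alexandrov's work on mixed volumes; see \cite{SvH}.

Parts (a) and (b) of Theorem~\ref{thm:main} follow from Proposition~\ref{prop:max} and the diffusion limit of $Y$. For (c)--(e), we compare $\P(S_n\le m)$ with a product over levels of factors involving Dirichlet eigenvalues of $Y$. Theorem~\ref{thm:ulc} then upgrades weak convergence to local limits and moments.

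\subsection{Comparison to \cite{JKM}}

The proof of \eqref{eq:JKM} cuts time into blocks long enough for every coordinate to be refreshed, and it replaces binomial tails by Gaussian ones. These steps produce the lower and the upper restriction on $r_n$, respectively. Our eigenvalue comparison uses neither. Remark~\ref{rem:explicit} recovers \eqref{eq:JKM}, with $n^{1/2+\epsilon}$ lowered to $n^{1/2}$. Among their further questions, the authors of \cite{JKM} anticipated a Gaussian limit for $r_n=O(n^{1/2-\epsilon})$, a transition at $r_n=n^{1/2+o(1)}$, and an extension to larger $r_n$. They also suggested a Gumbel limit for the stochastic sandpile, observing that the sampling method of Campailla and Forien \cite{CF} leads to the Ehrenfest urn. Theorems~\ref{thm:main} and~\ref{thm:ssm} settle these questions on $\bar K_{n+1}$.

\subsection{Further questions}

We do not know a closed form for the law of $\xi_c$. Our proofs rely on the symmetry of the complete graph, and it would be interesting to know on which other graphs the stationary law is negatively associated.

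\subsection{Organization}

Proposition~\ref{prop:max} is proved in Section~\ref{sec:max} and Theorem~\ref{thm:ulc} in Section~\ref{sec:ulc}. Section~\ref{sec:setup} develops the product approximation. Theorem~\ref{thm:main} and Corollary~\ref{cor:iff} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:ssm} in Section~\ref{sec:ssm}. Appendix~\ref{sec:lc} proves a lemma on log-concave laws, and Appendix~\ref{sec:notation} lists our conventions.

\section{Proof of Proposition~\ref{prop:max}}\label{sec:max}

Fix $0\le m<n$ and let $\zeta$ be the time of the $(n-m)$th jump of $Z$. The process $Y+Z$ starts at or below $n$ and moves by unit steps. So by \eqref{eq:stop},
\[
\P(S_n\le m)=\P\bigl(Y(t)\le n-1-Z(t)\text{ for all }t<\zeta\bigr).
\]
The first $n-m$ holding times of $Z$ are i.i.d., and $Y$ is reversible and independent of $Z$. Hence, apart from the values at jump times, the process $\bigl(Y(\zeta-t),\,n-m-1-Z(\zeta-t)\bigr)_{0<t<\zeta}$ has the law of $(Y(t),Z(t))_{0<t<\zeta}$. The probability above therefore equals $\P(Y(t)\le m+Z(t)\text{ for all }t<\zeta)$. For $t\ge\zeta$ this constraint holds automatically. \qed

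\medskip

We record some consequences. The chain $Y$ steps up at rate $\beta_y:=p(n-y)$ and down at rate $\delta_y:=\bar py$. Call its generator $L$. We have
\begin{equation}\label{eq:J}
J_k=\mu(k)\beta_k,\qquad J_{k-1}=\mu(k)\delta_k,\qquad J_{k-1}-J_k=(k-pn)\mu(k).
\end{equation}
For functions $\phi,\psi$ on $\{0,\dots,n\}$ and $0\le y<n$, telescoping gives
\begin{equation}\label{eq:wronski}
J_y\bigl(\psi(y+1)\phi(y)-\psi(y)\phi(y+1)\bigr)=\sum_{i\le y}\mu(i)\,(\phi L\psi-\psi L\phi)(i).
\end{equation}

For $0\le y\le n$ and $b\in\Z$, define
\[
U(y,b):=\P\bigl(Y(t)\le b+Z(t)\text{ for all }t\ge0\mid Y(0)=y\bigr).
\]
Set $U:=0$ elsewhere on $\Z^2$, and let $A_m:=U(m,m)$. For $0\le y\le n$, we have $U(y,b)=0$ if $b<y$ and $U(y,b)=1$ if $b\ge n$. If $y\le b<n$, then $0<U(y,b)<U(y,b+1)$. For functions $F$ on $\Z^2$, let
\begin{align*}
\cL_kF(y,b):={}&p(k-y)\,[F(y+1,b)-F(y,b)]+\bar py\,[F(y-1,b)-F(y,b)]\\
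&+\theta\,[F(y,b+1)-F(y,b)].
\end{align*}
For $0\le y\le n$ we have
\begin{equation}\label{eq:harmonic}
\cL_nU(y,b)=(\delta_yA_{y-1}+\theta A_y)\,\mathbf 1\{b=y-1\}.
\end{equation}
This follows by conditioning on the first transition when $b\ge y$, and by inspection when $b<y$. By Proposition~\ref{prop:max}, $\P(S_n\le b)=\sum_y\mu(y)U(y,b)$. Summing \eqref{eq:harmonic} against $\mu$ at $b=m-1$, and using that $\mu$ is stationary, we get
\begin{equation}\label{eq:point}
\P(S_n=m)=\mu(m)\Bigl(A_m+\frac{\bar p\,m}{\theta}A_{m-1}\Bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:ulc}}\label{sec:ulc}

Fix $n\ge2$ and $\theta\in(0,\infty)$. The main work is to show that $A_0,\dots,A_n$ is log-concave. When $b$ is understood, we write
\[
u_y:=U(y,b),\qquad u'_y:=U(y,b+1),\qquad u''_y:=U(y,b+2).
\]
By \eqref{eq:harmonic}, $Lu=\theta(u-u')$ and $Lu'=\theta(u'-u'')$ on $\{0,\dots,b\}$.

\subsection{Monotonicity}

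\begin{lemma}\label{lem:mono}
Let $0\le b<n$. On the range $0\le y\le b$:
\begin{enumerate}[label=(\roman*)]
\item $u_{y+1}<u_y$;
\item $u'_{y+1}u_y>u'_yu_{y+1}$;
\item $u_{y+1}/u_y$ is strictly decreasing in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{eq:wronski} with $\phi=u$ and $\psi=1$, and recall that $u'>u$ on $\{0,\dots,b\}$.

We prove (ii) by downward induction on $b$. Put $\nu_y:=u'_y/u_y$ and $\nu'_y:=u''_y/u'_y$. Then $\nu'$ is nondecreasing: it is constant if $b=n-1$, and otherwise this is the induction hypothesis. Let $D_y:=J_y(u'_{y+1}u_y-u'_yu_{y+1})$ and $D_{-1}:=0$. We have $D_b>0$ since $u_{b+1}=0$. By \eqref{eq:wronski},
\[
D_y-D_{y-1}=\theta\mu(y)u_yu'_y\,(\nu_y-\nu'_y),\qquad0\le y\le b.
\]
If (ii) fails, take a maximal interval $[s,t]\subseteq[0,b-1]$ on which $D\le0$. Then $D_s\le D_{s-1}$ and $D_{t+1}>D_t$, while $\nu$ is nonincreasing on $[s,t+1]$. This gives the contradiction $\nu_{t+1}\le\nu_s\le\nu'_s\le\nu'_{t+1}<\nu_{t+1}$.

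For (iii), put $\omega_y:=u_{y+1}/u_y<1$. The equation for $u$ reads
\[
\beta_y(1-\omega_y)=\delta_y(1/\omega_{y-1}-1)+\theta(\nu_y-1),
\]
where the first term on the right is absent for $y=0$. Let $1\le y\le b$ and suppose that $\omega_0>\dots>\omega_{y-1}$. By (ii), the right side is then larger at $y$ than at $y-1$. Since $0<\beta_y<\beta_{y-1}$, it follows that $\omega_y<\omega_{y-1}$.
\end{proof}

\subsection{Hyperbolic matrices}

Call a real symmetric matrix \emph{hyperbolic} if it has at most one positive eigenvalue, counted with multiplicity. For such a matrix $M$,
\begin{equation}\label{eq:hyp}
w^{\top}Mw\ge0,\quad Mw\ne0,\quad x^{\top}Mw=0\qquad\Longrightarrow\qquad x^{\top}Mx\le0.
\end{equation}
Indeed, if $x^\top Mx>0$, then the form is negative semidefinite on the $M$-orthogonal complement of $x$, which contains $w$. So $w^\top Mw=0$, and by Cauchy--Schwarz $w$ is $M$-orthogonal to that complement as well as to $x$. This forces $Mw=0$.

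Let $\oo:=(0,0)$, $\hh:=(1,0)$, $\vv:=(0,1)$, and $\dd:=(1,1)$. For a formal linear combination $x=\sum_sx_s[s]$ of these four steps, define
\[
T_xF(P):=\sum_sx_sF(P+s),\qquad B_P(x,x'):=T_xT_{x'}U(P).
\]
The operators $T_x$ commute with each other. Define a linear map $Q$ by
\begin{align*}
Q[\oo]&=p([\hh]-[\oo]),&Q[\hh]&=\bar p([\oo]-[\hh]),\\
Q[\vv]&=p([\dd]-[\vv]),&Q[\dd]&=\bar p([\vv]-[\dd]).
\end{align*}
It describes the updates of one tagged coordinate. We have
\begin{align}
T_x\cL_k&=\cL_{k-1}T_x+T_{Qx},\label{eq:tag1}\\
T_x^2\cL_k&=\cL_{k-2}T_x^2+2T_{Qx}T_x.\label{eq:tag2}
\end{align}
The first identity is checked directly on the four basis vectors, and the second follows by applying it twice.

For $P=(y,b)$ with $0\le y\le n-2$ and $b\ge y$, the matrix of $B_P$ on the span of $[\oo],[\hh],[\dd]$ is
\[
M(P):=\begin{pmatrix}u_y&u_{y+1}&u'_{y+1}\\u_{y+1}&u_{y+2}&u'_{y+2}\\u'_{y+1}&u'_{y+2}&u''_{y+2}\end{pmatrix}.
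\]
If $b\ge n$, then all entries equal $1$ and $M(P)$ is hyperbolic. The remaining points form the set
\[
\Lambda:=\{(y,b)\colon0\le y\le b\le n-1,\ y\le n-2\}.
\]
For $P\in\Lambda$, define $x(P)=x_\oo[\oo]+x_\hh[\hh]+[\dd]$ by
\[
B_P(x(P),[\oo])=B_P(x(P),[\hh])=0.
\]
If $y<b$, the upper left $2\times2$ block of $M(P)$ has negative determinant by Lemma~\ref{lem:mono}(iii), so $x(P)$ is determined. If $y=b$, the middle row of $M(P)$ vanishes, and we take $x_\hh:=0$. In both cases the block has exactly one positive eigenvalue. Therefore $M(P)$ is hyperbolic if and only if
\[
\Delta(P):=B_P(x(P),x(P))=B_P(x(P),[\dd])
\]
is nonpositive. On the diagonal,
\begin{equation}\label{eq:diag}
\Delta(b,b)=A_{b+2}-A_{b+1}^2/A_b.
\end{equation}
We need one companion inequality. Where $U(P)>0$, set
\[
R(P):=U(P+\dd)/U(P),\qquad\Gamma(P):=R(P+\vv)-R(P).
\]

\begin{proposition}\label{prop:hyp}
For every $p\in(0,1)$, we have $\Delta<0$ and $\Gamma<0$ on $\Lambda$.
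\end{proposition}

The values of $U$ are absorption probabilities of a finite Markov chain, so $\Delta$ and $\Gamma$ are continuous in $p\in(0,1)$. Hence the set of $p$ for which the proposition holds is open. Lemma~\ref{lem:small} below shows that this set is nonempty, and Lemma~\ref{lem:strict} shows that it is closed in $(0,1)$. Together they prove the proposition.

\subsection{Small sleep probability}

\begin{lemma}\label{lem:small}
For all sufficiently small $p$, we have $\Delta<0$ and $\Gamma<0$ on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\kappa_i:=(n-i)/(\theta+i)$ for $i\ge0$. This sequence is strictly decreasing and strictly convex, and $\kappa_n=0$. We claim that, as $p\to0$,
\begin{equation}\label{eq:expand}
1-U(y,b)=p^{\,b-y+1}\bigl(\kappa_y\cdots\kappa_b+O(p)\bigr),\qquad0\le y\le\min(n,b+1).
\end{equation}
This is trivial if $b\ge n$ or $y=b+1$. Otherwise, the first $b-y+1$ transitions of $(Y,Z)$ are all upward steps of $Y$ with probability $\prod_{i=y}^b\beta_i/(\beta_i+\delta_i+\theta)$. Any other way for $Y$ to exceed $b+Z$ needs at least $b-y+2$ upward steps before the $n$th jump of $Z$. Upward steps have rate at most $pn$, so this has probability $O(p^{\,b-y+2})$. This proves \eqref{eq:expand}.

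Let $P=(y,b)\in\Lambda$ and $j:=b-y$. By \eqref{eq:expand},
\[
\Gamma(P)=-p^{\,j+1}(\kappa_y-\kappa_{b+1})\,\kappa_{y+1}\cdots\kappa_b+O(p^{\,j+2}),
\]
which is negative for small $p$. If $j=0$, the same is true of
\[
\Delta(P)=-p(\kappa_b-2\kappa_{b+1}+\kappa_{b+2})+O(p^2).
\]
If $j\ge1$, consider the plane of vectors $x=-(s+pt)[\oo]+pt[\hh]+s[\dd]$ with $s,t\in\R$. Their coefficients sum to zero, so we may replace $U$ by $U-1$ in $B_P(x,x)$. Then \eqref{eq:expand} gives
\begin{align*}
-\frac{B_P(x,x)}{p^{\,j+1}\kappa_{y+2}\cdots\kappa_b}
={}&\bigl(t-(\kappa_{y+1}-\kappa_{b+1})s\bigr)^2+O(p)(s^2+t^2)\\
&+\bigl[\kappa_{y+1}(\kappa_y-\kappa_{y+1})-\kappa_{b+1}(\kappa_{b+1}-\kappa_{b+2})\bigr]s^2.
\end{align*}
The square bracket is positive, because $\kappa_{y+1}>\kappa_{b+1}\ge0$ and $\kappa$ is decreasing and convex. So for small $p$, the matrix $M(P)$ has two negative eigenvalues. Its upper left block has only one, and hence $\Delta(P)<0$.
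\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem:strict}
Fix $p\in(0,1)$. If $\Delta\le0$ and $\Gamma\le0$ on $\Lambda$, then both inequalities are strict on $\Lambda$.
\end{lemma}

\begin{proof}
By assumption every $M(P)$ is hyperbolic. Its principal submatrix indexed by $\oo,\dd$ is then hyperbolic with positive diagonal, so it has nonpositive determinant. That is,
\begin{equation}\label{eq:Rd}
R(P+\dd)\le R(P),\qquad P\in\Lambda.
\end{equation}

\smallskip
\noindent\emph{Step 1: $\Gamma<0$.}
Let $P=(y,b)\in\Lambda$. If $b=n-1$, then $\Gamma(P)=1-1/u_y<0$. Suppose that $b\le n-2$ and $\Gamma(P)=0$. Put
\[
\rho:=R(P)=R(P+\vv),\qquad\nu:=u'_y/u_y=u''_{y+1}/u'_{y+1}.
\]
Let $x:=[\dd]-\rho[\oo]$, $V:=T_xU$, and $W:=V(\cdot+\vv)-\nu V$. Then $V=U\cdot(R-\rho)$ wherever $U>0$. In particular $W(P)=0$. Using $\Gamma\le0$ at the neighbors of $P$, we find
\begin{align*}
W(P+\vv)&=u''_y\,\Gamma(P+\vv)\le0,\\
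W(P+\hh)&\le(u'_{y+1}-\nu u_{y+1})\bigl(R(P+\dd)-\rho\bigr)\le0,\\
W(P-\hh)&\le(u'_{y-1}-\nu u_{y-1})\bigl(R(P-\hh)-\rho\bigr)\le0\qquad(y\ge1).
\end{align*}
When $y=b$, the first bound in the middle line holds with equality, since $V(P+\hh)=u_{y+1}=0$. The signs of the two products come from Lemma~\ref{lem:mono}(ii) and from \eqref{eq:Rd} at $P$ and at $P-\hh$. Thus $\cL_{n-1}W(P)\le0$.

On the other hand, \eqref{eq:harmonic} and \eqref{eq:tag1} give $\cL_{n-1}V=-T_{Qx}U$ at $P$ and at $P+\vv$. The shift by $\vv$ commutes with $\cL_{n-1}$, so
\begin{align*}
\cL_{n-1}W(P)&=\nu\,T_{Qx}U(P)-T_{Qx}U(P+\vv)\\
&=\rho p\,(u'_{y+1}-\nu u_{y+1})+\bar p\,(\nu u'_y-u''_y).
\end{align*}
Both terms are positive, by Lemma~\ref{lem:mono}(ii) for $b$ and for $b+1$. This is a contradiction.

\smallskip
\noindent\emph{Step 2: $\Delta<0$.}
Suppose that $\Delta(P)=0$ for some $P=(y,b)\in\Lambda$. Now let $x:=x(P)$ and $V:=T_xU$. Since $B_{P'}(x,[s])=V(P'+s)$ for all $P'$ and $s$, we have
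\begin{equation}\label{eq:zeros}
V(P)=V(P+\hh)=V(P+\dd)=0.
\end{equation}
So $x$ is orthogonal to $[\oo]$ for the form $B_{P+\hh}$, and to $[\hh]$ for the forms $B_{P-\hh}$ and $B_{P+\vv}$. By \eqref{eq:hyp},
\begin{equation}\label{eq:nbrs}
\begin{gathered}
B_{P+\vv}(x,x)\le0,\qquad B_{P-\hh}(x,x)\le0\quad(y\ge1),\\
B_{P+\hh}(x,x)\le0\quad(y\le n-3).
\end{gathered}
\end{equation}
The hypothesis $Mw\ne0$ holds because the relevant rows contain the positive entries $u'_{y+1}$, $u_y$, and $u_{y+1}$, respectively. The one exception is the last inequality when $y=b$, but then $x_\hh=0$ and $B_{P+\hh}(x,x)=0$ directly.

The terms excluded from \eqref{eq:nbrs} have coefficient zero in $\cL_{n-2}$. Since $B_P(x,x)=0$, it follows that $\cL_{n-2}T_x^2U(P)\le0$. By \eqref{eq:harmonic}, and because $x_\hh=0$ when $y=b$,
\[
T_x^2\cL_nU(P)=x_\hh^2\,\cL_nU(P+2\hh)\ge0.
\]
By \eqref{eq:zeros}, $T_{Qx}T_xU(P)=\bar p\,V(P+\vv)$. So \eqref{eq:tag2} yields
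\begin{equation}\label{eq:sign}
V(P+\vv)\ge0.
\end{equation}
We show that \eqref{eq:sign} is impossible. If $x_\hh<0$, then by Lemma~\ref{lem:mono}(ii),
\[
\frac{V(P+\vv)}{u'_y}=\frac{V(P+\vv)}{u'_y}-\frac{V(P)}{u_y}
=\Gamma(P)+x_\hh\Bigl(\frac{u'_{y+1}}{u'_y}-\frac{u_{y+1}}{u_y}\Bigr)<0.
\]
If $x_\hh\ge0$, then $V(P)=0$ forces $x_\oo<0$. For $y\ge1$, we have from \eqref{eq:nbrs} that
\[
0\ge B_{P-\hh}(x,x)=x_\oo V(P-\hh)+V(P+\vv),
\]
so $V(P-\hh)\ge0$ by \eqref{eq:sign}. Together with \eqref{eq:zeros} and \eqref{eq:sign}, this shows that $\cL_{n-1}V(P)\ge0$, also when $y=0$. But \eqref{eq:harmonic}, \eqref{eq:tag1}, and Lemma~\ref{lem:mono}(i) give
\[
-\cL_{n-1}V(P)=T_{Qx}U(P)=(\bar px_\hh-px_\oo)(u_y-u_{y+1})+\bar p\,(u'_y-u'_{y+1})>0.
\]
This contradiction completes the proof.
\end{proof}

\subsection{Conclusion}

By Proposition~\ref{prop:hyp} and \eqref{eq:diag}, the positive sequence $A_0,\dots,A_n$ is strictly log-concave. Let $\epsilon:=\bar p/\theta$ and $w_m:=A_m+\epsilon mA_{m-1}$. For $1\le m\le n-1$,
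\begin{align*}
w_m^2-w_{m-1}w_{m+1}={}&(A_m^2-A_{m-1}A_{m+1})+\epsilon(m-1)(A_{m-1}A_m-A_{m-2}A_{m+1})\\
&+\epsilon^2\bigl(m^2A_{m-1}^2-(m^2-1)A_{m-2}A_m\bigr)>0.
\end{align*}
By \eqref{eq:point}, the sequence $z_m:=\P(S_n=m)/\binom nm=p^m\bar p^{\,n-m}w_m$ is positive and strictly log-concave.

The stationary law is unique, hence exchangeable. Pemantle \cite[Theorem 2.7]{Pem} (see also \cite{KN}) proved that an exchangeable law on $\{0,1\}^n$ for which $(z_m)$ is positive and log-concave is negatively associated.

For the strict inequality, note that $z_m$ is the probability of any one configuration with $m$ particles. Summing out one coordinate replaces $(z_m)$ by $(z_m+z_{m+1})$. This preserves strict log-concavity, since each new ratio of consecutive terms lies strictly between two consecutive old ratios. After $n-2$ such steps we obtain
\[
\P(I_1=I_2=0)\,\P(I_1=I_2=1)<\P(I_1=1,I_2=0)^2,
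\]
which says that $\cov(I_1,I_2)<0$. \qed

\section{Setup for the proof of Theorem~\ref{thm:main}}\label{sec:setup}

From now on $a_n\to\infty$. We use the central and local limit theorems for $\mu$, which hold under this assumption. With $\varphi$ the standard normal density, the local one gives, for fixed $K\ge0$ and $k=\lceil pn+Ka_n\rceil$,
\begin{equation}\label{eq:lclt}
J_k\sim a_n\varphi(K),\qquad(k-pn)\mu(k)\to K\varphi(K).
\end{equation}
Define $h_k:=(k-pn)_+\,\mu(k)/\theta$. By \eqref{eq:J},
\begin{equation}\label{eq:hsum}
\sum_{k>m}h_k=J_m/\theta\qquad\text{for }m\ge pn.
\end{equation}
The goal of this section is one approximation that covers all weak sinks.

\begin{proposition}\label{prop:product}
If $c_n\to0$, then $(m_n-pn)/a_n\to\infty$ and
\[
\sup_{m\in\Z}\Bigl|\P(S_n\le m)-\prod_{k>m}\frac1{1+h_k}\Bigr|\to0.
\]
\end{proposition}

\subsection{Comparison with eigenvalues}

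Inner products and norms are those of $L^2(\mu)$. Let
\[
\cE(\phi):=-\langle\phi,L\phi\rangle=\sum_yJ_y\bigl(\phi(y+1)-\phi(y)\bigr)^2.
\]
The coordinates of $Y$ are independent chains with spectral gap $1$, so
\begin{equation}\label{eq:poincare}
\|\phi\|^2-\mu(\phi)^2\le\cE(\phi).
\end{equation}
For $1\le k\le n$, let $\gamma_k$ be the minimum of $\cE(\phi)/\|\phi\|^2$ over nonzero $\phi$ that vanish on $\{k,\dots,n\}$. It is nonincreasing in $k$. By the Perron--Frobenius theorem, there is a minimizer $\phi_k$ with $\mu(\phi_k)=1$ that is positive and satisfies $L\phi_k=-\gamma_k\phi_k$ on $\{0,\dots,k-1\}$.

\begin{lemma}\label{lem:sandwich}
Let $0\le m<n$ and $\Pi_m:=\prod_{k=m+1}^n(1+\gamma_k/\theta)^{-1}$. If $\gamma_{m+1}<1$, then
\[
\Pi_m-\sqrt{\frac{\gamma_{m+1}}{1-\gamma_{m+1}}}\le\P(S_n\le m)\le\Pi_m.
\]
\end{lemma}

\begin{proof}
Write $U_b:=U(\cdot,b)$, so that $\P(S_n\le m)=\mu(U_m)$ and $U_n=1$. The function $U_{k-1}$ vanishes on $\{k,\dots,n\}$ and satisfies
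\begin{equation}\label{eq:resolvent}
(\theta-L)U_{k-1}=\theta U_k\qquad\text{on }\{0,\dots,k-1\}.
\end{equation}
Pairing \eqref{eq:resolvent} with $U_{k-1}$ gives $(\theta+\gamma_k)\|U_{k-1}\|\le\theta\|U_k\|$. Hence $\mu(U_m)\le\|U_m\|\le\Pi_m$.

Pairing \eqref{eq:resolvent} with $\phi_k$ gives
\[
(\theta+\gamma_k)\langle\phi_k,U_{k-1}\rangle=\theta\langle\phi_k,U_k\rangle.
\]
For $k<n$, apply \eqref{eq:wronski} with $\phi=\phi_k$ and $\psi=\phi_{k+1}$. As $\gamma_k\ge\gamma_{k+1}$, the ratio $\phi_{k+1}/\phi_k$ is nondecreasing on $\{0,\dots,k-1\}$. So $\phi_{k+1}-\phi_k$ has mean zero and changes sign once, from negative to positive. Since $U_k$ is nonincreasing, $\langle\phi_k,U_k\rangle\ge\langle\phi_{k+1},U_k\rangle$. Iterating, we get $\langle\phi_{m+1},U_m\rangle\ge\Pi_m$.

Finally, \eqref{eq:poincare} gives $\|\phi_k-1\|^2\le\gamma_k(1+\|\phi_k-1\|^2)$. The lower bound follows because $|\langle\phi_{m+1}-1,U_m\rangle|\le\|\phi_{m+1}-1\|$.
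\end{proof}

\subsection{Asymptotics of the eigenvalues}

\begin{lemma}\label{lem:eigen}
Let $K_n\to\infty$ and $g_k:=(k-pn)\mu(k)$. Uniformly over $pn+K_na_n\le k\le n$, we have $g_k\to0$ and $\gamma_k\sim g_k$.
\end{lemma}

\begin{proof}
The mass function $\mu$ is nonincreasing above $pn$. So $g_k$ is at most twice the mass of $[(pn+k)/2,k]$, and Chebyshev's inequality gives $g_k\le8/K_n^2$.

Let $F(y):=\sum_{i\le y}\mu(i)$ and $H_k:=\sum_{y=0}^{k-1}F(y)^2/J_y$. If $\phi$ vanishes on $\{k,\dots,n\}$, then $\mu(\phi)=\sum_{y<k}F(y)(\phi(y)-\phi(y+1))$. By Cauchy--Schwarz, the maximum of $\mu(\phi)^2/\cE(\phi)$ over such $\phi$ is $H_k$, and also $\mu(\phi)^2\le F(k-1)\|\phi\|^2$. With \eqref{eq:poincare}, these facts give, for all $1\le k\le n$,
\begin{equation}\label{eq:AB}
H_k\le1/\gamma_k\le H_k+1,\qquad\gamma_k\ge1-F(k-1).
\end{equation}
These are special cases of inequalities of Aldous and Brown \cite{AB}.

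For $pn<y<n$ and $d:=y-pn$, we have $\beta_y=a_n^2-pd$ and $\delta_{y+1}=a_n^2+\bar p(d+1)$. So by \eqref{eq:J},
\[
\frac1{g_{y+1}}-\frac1{g_y}=\frac1{J_y}\Bigl(\frac{\delta_{y+1}}{d+1}-\frac{\beta_y}d\Bigr)=\frac1{J_y}\Bigl(1-\frac{a_n^2}{d(d+1)}\Bigr).
\]
Fix $K>1$ and let $k_0:=\lceil pn+Ka_n\rceil$. For $y\ge k_0$, both $F(y)$ and the last factor lie in $[1-K^{-2},1]$. Summing over $k_0\le y<k$ gives
\[
(1-K^{-2})^2\Bigl(\frac1{g_k}-\frac1{g_{k_0}}\Bigr)\le H_k-H_{k_0}\le(1-K^{-2})^{-1}\Bigl(\frac1{g_k}-\frac1{g_{k_0}}\Bigr).
\]
Here $1/g_{k_0}=O(1)$ by \eqref{eq:lclt}, and $H_{k_0}=O(1)$ by \eqref{eq:AB} and the central limit theorem. Multiply by $g_k$, let $n\to\infty$, and then let $K\to\infty$. We get $g_kH_k\to1$ uniformly, and \eqref{eq:AB} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Since $\theta=o(a_n)$, by \eqref{eq:lclt} we can choose $K_n\to\infty$ so slowly that $\ell_n:=\lceil pn+K_na_n\rceil$ satisfies $J_{\ell_n}/\theta\to\infty$. As $J$ is nonincreasing above $pn$, we have $m_n>\ell_n$ for large $n$. This is the first claim.

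By Lemma~\ref{lem:eigen}, $\log(1+\gamma_k/\theta)\sim\log(1+h_k)$ uniformly over $\ell_n<k\le n$. So for $m\ge\ell_n$, the product $\Pi_m$ equals $\prod_{k>m}(1+h_k)^{-1}$ raised to a power $1+o(1)$, and the two differ by $o(1)$ uniformly. Lemma~\ref{lem:sandwich} now gives the approximation for $m\ge\ell_n$. At $m=\ell_n$ the product is at most $(1+J_{\ell_n}/\theta)^{-1}\to0$, by \eqref{eq:hsum}. By monotonicity, both terms are $o(1)$ for $m<\ell_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Gaussian and intermediate limits}

Let $X_n:=(Y-pn)/a_n$. The process $X_n(t)-X_n(0)+\int_0^tX_n(s)\,ds$ is a martingale with jumps of size $1/a_n$ and predictable quadratic variation
\[
\int_0^t\bigl(2+(1-2p)X_n(s)/a_n\bigr)\,ds.
\]
Also $X_n(0)\dto\mathcal N(0,1)$. By the standard diffusion approximation \cite[Theorem 7.4.1]{EK}, $X_n$ converges in law to $X$, uniformly on compact time intervals. Stationarity and Doob's inequality give $\E\sup_{[j,j+1]}X_n^2\le(2+2\sqrt2)^2\le25$ for all $j$.

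Suppose that $c_n\to c\in(0,\infty)$. Then $\theta\to\infty$, and $Z(t)/a_n\to ct$ in probability, uniformly on compact intervals. For an integer $T\ge1$,
\begin{align*}
\P\Bigl(\sup_{t\ge T}\Bigl(X_n(t)-\frac{Z(t)}{a_n}\Bigr)>-\frac{c_nT}4\Bigr)
&\le\sum_{j\ge T}\Bigl[\P\Bigl(\sup_{[j,j+1]}X_n>\frac{c_nj}4\Bigr)+\P\Bigl(Z(j)<\frac{\theta j}2\Bigr)\Bigr]\\
&\le\sum_{j\ge T}\Bigl[\frac{400}{c_n^2j^2}+e^{-\theta j/8}\Bigr].
\end{align*}
The value $X_n(0)$ at time zero is tight. So the probability that the maximum of $X_n-Z/a_n$ is not attained on $[0,T]$ tends to zero as $T\to\infty$, uniformly in large $n$. The same argument applies to $X(t)-ct$ and shows that $\xi_c<\infty$. Part (b) now follows from Proposition~\ref{prop:max}.

Suppose that $c_n\to\infty$. The maximum in Proposition~\ref{prop:max} is stochastically decreasing in $\theta$. So for fixed $C$ and large $n$, the variable $(S_n-pn)/a_n$ lies stochastically between $X_n(0)$ and the corresponding variable for $\theta=Ca_n$. This also holds if $q_n=1$. The upper bound converges to $\xi_C$, and $\xi_C\downarrow X(0)$ as $C\to\infty$. This proves (a).

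\subsection{The Gumbel limit}

Assume in this subsection and the next that $c_n\to0$. Put $d_n:=m_n-pn$, so that $d_n\gg a_n$ by Proposition~\ref{prop:product}. For $pn<k\le n$, let
\[
\tau(k):=\log\frac{J_{k-1}}{J_k}=\log\frac{\delta_k}{\beta_k}=\log\Bigl(1+\frac{k-pn}{a_n^2-p(k-pn)}\Bigr).
\]
This is increasing in $k$, and $\tau(m_n)=\tau_n$. Moreover $\tau(k)\ge\log(1+(k-pn)/a_n^2)$, and $\tau(k)\sim(k-pn)/a_n^2$ uniformly when $k-pn=o(a_n^2)$. Thus $\tau_n\to0$ if and only if $d_n=o(a_n^2)$. By the definition of $m_n$,
\begin{equation}\label{eq:mn}
e^{-\tau_n}J_{m_n-1}=J_{m_n}\le\theta<J_{m_n-1}.
\end{equation}
With $k_*:=\lceil pn\rceil$, this says that
\[
\sum_{k_*<k<m_n}\tau(k)<\log\frac{J_{k_*}}\theta\le\sum_{k_*<k\le m_n}\tau(k).
\]
The middle term is $\log(1/c_n)+O(1)$ by \eqref{eq:lclt}. If $d_n=o(a_n^2)$, then both sums are asymptotic to $d_n^2/(2a_n^2)$. Hence $\log(1/c_n)=o(a_n^2)$ and
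\[
\tau_n\sim d_n/a_n^2\sim\sqrt{2\log(1/c_n)}/a_n.
\]
If instead $d_n\ge\epsilon a_n^2$ along a subsequence, then the left sum is $\Omega(a_n^2)$ along it. This proves the equivalence in (c).

Suppose that $\tau_n\to0$. Then $1/\tau_n=o(d_n)$, so $\tau(k)\sim\tau_n$ uniformly for $k=m_n+O(1/\tau_n)$. Also $J_{m_n}\sim\theta$ by \eqref{eq:mn}. For fixed $x\in\R$ and $m(x):=m_n+\lfloor x/\tau_n\rfloor$, we conclude that
\[
\sum_{k>m(x)}h_k=J_{m(x)}/\theta\to e^{-x}.
\]
The left side is monotone in $x$, and the limit is continuous and vanishes at $+\infty$. So the convergence is uniform on right half-lines, and the jumps satisfy $\max_{k>m(x)}h_k\to0$. Proposition~\ref{prop:product} now gives $\P(S_n\le m(x))\to\exp(-e^{-x})$, which is (c).

\subsection{Discrete limits}

In case (d), $\chi\in[e^{-\tau},1]$ by \eqref{eq:mn}. Both $\delta_{m_n}\ge a_n^2$ and $\beta_{m_n}=e^{-\tau_n}\delta_{m_n}$ diverge, so $\tau(m_n+i)\to\tau$ for each fixed $i\in\Z$. Hence
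\[
J_{m_n+i}/\theta\to\chi e^{-\tau i},\qquad h_{m_n+i}\to\chi(e^\tau-1)e^{-\tau i}.
\]
By \eqref{eq:hsum}, the first limit controls the tail of the product in Proposition~\ref{prop:product}. Part (d) follows.

In case (e), we also have $\tau(m_n-1)\to\infty$. Indeed, it is at least $\tau_n-\log4$ if $m_n<n$, and at least $\log(a_n^2/2)$ if $m_n=n$. By \eqref{eq:hsum} and \eqref{eq:mn},
\[
h_{m_n-1}\ge e^{\tau(m_n-1)}-1,\qquad\sum_{k>m_n+1}h_k\le e^{-\tau_n},\qquad h_{m_n+1}\le\frac{h_{m_n}}{e^{\tau_n}-1}.
\]
The first two bounds and Proposition~\ref{prop:product} show that $|S_n-m_n|\le1$ w.h.p. Along those $n$ with $h_{m_n}\le e^{\tau_n/2}$, the third bound excludes the value $m_n+1$ w.h.p. Along the other $n$ we have $h_{m_n}\to\infty$, which excludes $m_n-1$ w.h.p.

\subsection{Local limits and moments}

By Theorem~\ref{thm:ulc}, the mass function of $S_n$ is positive and log-concave on $\{0,\dots,n\}$. This is also true when $q_n=1$. The following lemma, proved in Appendix~\ref{sec:lc}, is a version of a standard principle; compare \cite{Bender}.

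\begin{lemma}\label{lem:lc}
Let $W_n$ be integer-valued, with a log-concave mass function supported on an interval. Suppose that $s_n\to\infty$ and $(W_n-t_n)/s_n\dto W$, where $W$ is unbounded above and below. Then $W$ has a continuous log-concave density $f$, all moments converge, and $s_n\P(W_n=k)-f((k-t_n)/s_n)\to0$ uniformly in $k$.
\end{lemma}

The lemma applies at once in (a) and (c). In (b), the variable $\xi_c\ge X(0)$ is unbounded above. Given $x\in\R$, choose $T$ so that $X$, started from $x$, satisfies $\sup_t(X(t)-ct)\le x+cT$ with positive probability. The stationary process stays below $x$ on $[0,T]$ with positive probability. The Markov property and monotonicity in the starting point then give $\P(\xi_c\le x)>0$. So the lemma applies in (b) as well.

In (d), $\P(S_n-m_n=k)$ has a positive limit $\psi(k)$ for every $k$, and $\psi(\pm K)<\psi(0)$ for some $K$. Log-concavity gives exponential tail bounds that are uniform in large $n$, so all moments converge. In (e), one of the values $m_n-1,m_n,m_n+1$ has probability at least $1/4$, while $m_n\pm2$ have probability $o(1)$. Log-concavity again gives uniform exponential tails, so the variance is bounded. This completes the proof of Theorem~\ref{thm:main}. \qed

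\subsection{Sharpness}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
For fixed $p$, the sequence $c_n$ tends to $0$ or $\infty$ exactly when $q_n\sqrt n$ does. When $c_n\to0$, the condition $\log(1/c_n)=o(a_n^2)$ means $q_n=e^{-o(n)}$. This gives sufficiency in (i) and (ii). The variance formula follows from $\var(G)=\pi^2/6$. The variance of $S_n$ is of order $n$ in cases (a) and (b), and is $o(n)$ in (c)--(e). Passing to subsequences gives (iii).

For necessity in (i) and (ii), pass to a subsequence that falls in a different case of Theorem~\ref{thm:main}. In (d) and (e), $S_n$ has an atom of mass bounded below, so no continuous limit is possible. By convergence of types, it remains to check that $\xi_c$ is neither of Gaussian nor of Gumbel type.

Let $x>0$ and $T:=x/(2c)$. If $\xi_c\le-x$, then $\int_0^TX(t)\,dt\le-Tx/2$. This integral is a centered Gaussian with variance at most $2T$, so $\P(\xi_c\le-x)\le\exp(-x^3/(32c))$. Thus $\xi_c$ is not Gaussian. Next, the Borell--TIS inequality gives
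\[
\P(\xi_c>x)\le\sum_{j\ge0}\P\Bigl(\sup_{[0,1]}X>x+cj\Bigr)=O(e^{-x^2/4}).
\]
So both tails of $\xi_c$ decay faster than any exponential, unlike the right tail of $G$.
\end{proof}

\begin{remark}\label{rem:explicit}
Fix $p$. If $\sqrt n\ll r_n=e^{o(n^{1/3})}$, then $d_n=o(n^{2/3})$, and the de Moivre--Laplace theorem gives $\theta\sim J_{m_n}\sim a_n\varphi(d_n/a_n)$. Solving,
\[
d_n/a_n=f_n+\bigl(\log\sqrt{p\bar p/(2\pi)}+o(1)\bigr)/f_n.
\]
So the convergence in \eqref{eq:JKM} holds throughout this range.

If $n^{-1}\log r_n\to\alpha>0$, use Stirling's formula in the form $\log J_k=-nD(k/n\,\|\,p)+O(\log n)$ for $0\le k<n$, where $D$ is the relative entropy of Bernoulli laws. For $\alpha<\log(1/p)$ we get $m_n/n\to\rho$, where $\rho>p$ solves $D(\rho\,\|\,p)=\alpha$. Case (d) then applies along subsequences, with $e^\tau=\rho\bar p/((1-\rho)p)$. For $\alpha\ge\log(1/p)$ we are in case (e).
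\end{remark}

\begin{remark}
A jump along a loop does not change the configuration. So, as noted in \cite[Remark 7]{JKM}, the loopless model of \cite{JMT} is our model with $q_n=1/(n+1)$ and a slightly different sleep rate, namely $\lambda n/(n+1)$. Since we allow $p$ to vary with $n$, Theorem~\ref{thm:ulc} and Theorem~\ref{thm:main}(c) apply to that model.
\end{remark}

\section{Proof of Theorem~\ref{thm:ssm}}\label{sec:ssm}

We use the purgatory vertex of \cite{JKM}. A toppling site sends two particles to purgatory. Purgatory releases particles one at a time, each to the sink with probability $q$ and otherwise to a uniform site. Start from a stationary configuration $\eta$, with $N>n$ further particles in purgatory. By the abelian property, the law of the final configuration does not depend on the order of the moves. We compare two orders.

First, release the $N$ particles one by one, and finish the avalanche caused by each before releasing the next. This runs the driven-dissipative chain for an independent Binomial$(N,1-q)$ number of steps. So the final configuration has the law of $\eta$.

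Second, release particles at rate $n/(2(1-q))$, and topple a site as soon as it holds two particles. Until purgatory is empty, the sink gains particles at rate $\theta:=nq/(2(1-q))$, and each site independently flips between empty and occupied at rate $1/2$. Flipping at rate $1/2$ is the same as being refreshed at rate $1$ with $p=1/2$.

Purgatory cannot be empty while more than $n$ particles remain outside the sink. Given $\eta$, the first time at which exactly $n$ remain is therefore independent of the flips, and it tends to infinity in probability as $N\to\infty$. At that time the law of the sites thus converges to the product of Bernoulli($1/2$) laws. From then on, the system evolves and stops exactly as in \eqref{eq:stop}. Letting $N\to\infty$, we see that $\eta$ is exchangeable and that its particle count has the law of $S_n$ for $p=1/2$ and this $\theta$. Finally, $\theta=nq'/(1-q')$ for $q'=q/(2-q)$, which lies between $q/2$ and $q$. \qed

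\appendix

\section{Proof of Lemma~\ref{lem:lc}}\label{sec:lc}

Define $g_n((k-t_n)/s_n):=s_n\P(W_n=k)$ for $k$ in the support. Interpolate $\log g_n$ linearly between these grid points, and set $g_n:=0$ beyond them. Then $g_n$ is log-concave. In what follows $n$ is large.

Given $K$, the law of $W$ charges a bounded open interval on each side of $[-K,K]$. Each of these intervals contains a grid point at which $g_n$ is bounded below, uniformly in $n$. By log-concavity, $g_n$ is uniformly bounded below on $[-K,K]$. The total mass is $1$, so within distance $1$ of any $z$ there is a grid point $z'$ with $g_n(z')\le2$. The inequality $g_n(z)\le g_n(z')^2/g_n(2z'-z)$ then bounds $g_n$ from above on compact sets.

So the concave functions $\log g_n$ are locally uniformly bounded, and hence locally equi-Lipschitz. By Riemann sums, every subsequential limit of $g_n$ is a continuous density for $W$. Thus $g_n\to f$ locally uniformly, where $f$ is positive and log-concave. Choose $K$ with $f(\pm K)<f(0)$. Concavity of $\log g_n$ gives $g_n(z)\le Ce^{-\epsilon|z|}$ for all $z$, with $C,\epsilon>0$ independent of $n$. Uniform convergence and convergence of moments follow. \qed

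\section{Notation}\label{sec:notation}

For positive sequences, $f\ll g$ means $f/g\to0$, $f\sim g$ means $f/g\to1$, and $f=\Omega(g)$ means $g=O(f)$. For a random variable, $\sim$ specifies its law. The symbols $\overset d=$ and $\dto$ denote equality and convergence in distribution. Events hold w.h.p.\ if their probabilities tend to $1$. We write $\mu(\phi):=\sum_y\mu(y)\phi(y)$ and $x_+:=\max(x,0)$. Empty products equal $1$. A positive sequence $(z_m)$ is log-concave if $z_m^2\ge z_{m-1}z_{m+1}$ at every interior index, and strictly so if all these inequalities are strict.

\end{document}
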